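\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dispersion generalized Benjamin-Ono equation]{A short proof of the global existence threshold for the $k$-dispersion generalized Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Farah, Linares and Pastor that bounds solutions of the supercritical $k$-dispersion generalized Benjamin-Ono equation below the ground state. The argument needs no Gagliardo-Nirenberg constant, no concentration-compactness and no decay estimate for the ground state.
\end{abstract}

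\maketitle

\section{Introduction}

This note concerns the mass-energy condition that keeps solutions of a supercritical dispersive model bounded in the energy space. The model is the initial value problem (IVP) for the $k$-dispersion generalized Benjamin-Ono equation,
\begin{equation}\label{ivp}
\begin{cases}
\partial_tu-D^\beta\partial_xu+\partial_x(u^{k+1})=0,\quad x\in\R,\ t>0,\quad 1\le\beta<2,\ k\in\Z^+,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $u$ is real valued and $D^\beta$ is the Fourier multiplier with symbol $|\xi|^\beta$. For $k=1$ the family runs from the Benjamin-Ono equation ($\beta=1$) towards the Korteweg-de Vries equation ($\beta=2$).

The local theory of \eqref{ivp} was developed in \cite{KPV}, \cite{MR} and \cite{FLP}, among other works, and Campos, Linares and Santos \cite{CLS} reached the scaling regularity for $\beta>1$ and $k\ge4$. Kenig, Martel and Robbiano \cite{KMR} studied an $L^2$-critical version of the equation. We take $k>2\beta$, the supercritical range, so that
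$$
s_k=\frac12-\frac\beta k>0.
$$
The flow conserves the mass and the energy,
$$
M(u)=\int_\R u^2\,dx,\qquad E(u)=\frac12\|D^{\beta/2}u\|_{L^2}^2-\frac1{k+2}\int_\R u^{k+2}\,dx.
$$
By a solution on $[0,T)$ we mean, as in \cite{FLP}, one that lies in $C([0,T);H^{\beta/2}(\R))$ and conserves $M$ and $E$. The threshold is set by the ground state $Q$, a positive, even solution, decreasing for $x>0$, of
\begin{equation}\label{gs}
D^\beta Q+Q-Q^{k+1}=0.
\end{equation}

The theorem below is due to Farah, Linares and Pastor \cite[Theorem 1.1]{FLP}, who followed Kenig and Merle \cite{KM} and Holmer and Roudenko \cite{HR}. Related bounds appear in \cite{FLP0} for $\beta=2$ and in \cite{RRY} in two dimensions.

\begin{theorem}\label{main}
Let $1\le\beta<2$ and $k>2\beta$, and let $u$ be a solution of \eqref{ivp} on $[0,T)$ with $u_0\in H^{\beta/2}(\R)$. Assume that
\begin{equation}\label{h1}
E(u_0)\ge0,\qquad E(u_0)^{s_k}M(u_0)^{\beta/2-s_k}<E(Q)^{s_k}M(Q)^{\beta/2-s_k},
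\end{equation}
and
\begin{equation}\label{h2}
\|D^{\beta/2}u_0\|_{L^2}^{s_k}\|u_0\|_{L^2}^{\beta/2-s_k}<\|D^{\beta/2}Q\|_{L^2}^{s_k}\|Q\|_{L^2}^{\beta/2-s_k}.
\end{equation}
Then, for every $t\in[0,T)$, we have $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ and
\begin{equation}\label{concl}
\|D^{\beta/2}u(t)\|_{L^2}^{s_k}\|u(t)\|_{L^2}^{\beta/2-s_k}<\|D^{\beta/2}Q\|_{L^2}^{s_k}\|Q\|_{L^2}^{\beta/2-s_k}.
\end{equation}
\end{theorem}

In the arXiv version of \cite{FLP} the right side of \eqref{concl} is misprinted with $D^{1/2}$. The inequality proved there is \eqref{concl}.

\begin{corollary}[\cite{FLP}]\label{cor}
Let $1<\beta<2$ and $k>2\beta$, or $\beta=1$ and $k\ge5$. Then data in $H^{\beta/2}(\R)$ satisfying \eqref{h1} and \eqref{h2} give global solutions.
\end{corollary}

The proof of Theorem \ref{main} in \cite{FLP} starts from the sharp Gagliardo-Nirenberg inequality. The existence of an optimizer comes from Weinstein's concentration-compactness argument \cite{We}, and the value of the constant from \cite{ABLS}. Two integral identities for $Q$ are then derived, one of them with the multiplier $x\partial_xQ$. Finally, the maximum of a function $x-Bx^{k/2\beta}$ is computed and converted into \eqref{h1} and \eqref{h2}.

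We replace this chain by one comparison: \emph{a function with the same $L^2$ and $\dot H^{\beta/2}$ norms as $Q$ has energy at least $E(Q)$.} A solution rescaled to the mass of $Q$ therefore cannot reach the $\dot H^{\beta/2}$ norm of $Q$ while its energy is smaller. The comparison is immediate if $Q$ maximizes the $L^{k+2}$ norm on a sphere of $H^{\beta/2}(\R)$. We construct such a $Q$ directly, and we never need the value of the maximum.

The individual tools are classical, and our contribution is the short route through them. Obtaining a maximizer from rearrangement and Helly's theorem is Lieb's method \cite{Li}. The use of the heat kernel to rearrange a kinetic energy is found in \cite[Lemma 7.17]{LL} and \cite{AL}. Normalizing the mass by scaling is standard for the Schr\"odinger equation; see \cite{HR}. The barrier is a form of the potential well argument of Payne and Sattinger \cite{PS}; see also \cite{IMN}. The link between the inhomogeneous Sobolev and Gagliardo-Nirenberg problems is well known; see, for instance, \cite{FW}.

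\begin{remark}\label{which}
In \cite{FLP}, $Q$ is defined as the unique positive, even, decreasing solution of \eqref{gs}, with a reference to Frank and Lenzmann. Their theorem \cite{FL} gives uniqueness among the even positive solutions that minimize Weinstein's functional
$$
J(f)=\|D^{\beta/2}f\|_{L^2}^{k/\beta}\,\|f\|_{L^2}^{k+2-k/\beta}\big/\|f\|_{L^{k+2}}^{k+2}.
$$
Jiang, Zeng and Zhou \cite{JZZ} recently proved uniqueness among all positive solutions when $\beta>1$ and $k\le2\beta/(2-\beta)$. We know of no such result for the remaining pairs $(\beta,k)$ of Theorem \ref{main}, and we do not prove one.

The solution constructed below is positive, even and decreasing, and it minimizes $J$ (Remark \ref{minJ}). It is thus the $Q$ of \cite{FLP} under either description. Uniqueness serves only to name it and enters none of our estimates.
\end{remark}

Section 2 constructs $Q$, and Section 3 deduces Theorem \ref{main} and its corollary.

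\section{The ground state in the energy space}

From now on $1\le\beta<2$, $k>2\beta$ and $q=k+2$. On the space $H=H^{\beta/2}(\R)$ of real functions we put
$$
K(f,g)=\int_\R D^{\beta/2}f\,D^{\beta/2}g\,dx,\qquad K(f)=K(f,f),\qquad \|f\|_H^2=K(f)+M(f).
$$
For $f\in L^2$, let $f^*$ be the even function, nonincreasing in $|x|$, that is equimeasurable with $|f|$. We use three textbook facts.
\begin{itemize}
\item[(i)] (Sobolev) $H$ embeds continuously in $L^r(\R)$ for $2\le r<\infty$.
\item[(ii)] (Riesz, \cite[Theorem 3.7]{LL}) If $G\in L^1(\R)$ is nonnegative, even and nonincreasing in $|x|$, then $\int f\,(G*f)\le\int f^*\,(G*f^*)$ for all real $f\in L^2$.
\item[(iii)] (Helly) A locally uniformly bounded sequence of monotone functions on $(0,\infty)$ has a pointwise convergent subsequence.
\end{itemize}

Let $G_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/4\tau}$. A change of variables shows that $|\xi|^\beta=c\int_0^\infty(1-e^{-\tau\xi^2})\tau^{-1-\beta/2}\,d\tau$ for some $c>0$. Plancherel's theorem then gives
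\begin{equation}\label{heat}
K(f,g)=c\int_0^\infty\Big(\int_\R fg\,dx-\int_\R g\,(G_\tau*f)\,dx\Big)\frac{d\tau}{\tau^{1+\beta/2}},\qquad f,g\in H.
\end{equation}
When $f=g$, this holds in $[0,\infty]$ for all $f\in L^2$, by Tonelli's theorem.

\begin{theorem}\label{ground}
Equation \eqref{gs} has a positive, even solution $Q\in H$, strictly decreasing for $x>0$, such that
\begin{equation}\label{max}
\frac{\|f\|_{L^q}}{\|f\|_H}\le\frac{\|Q\|_{L^q}}{\|Q\|_H}\qquad\text{for all } f\in H\setminus\{0\}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{A maximizer.} By (i), $S=\sup\{\int|f|^q:\|f\|_H\le1\}$ is finite and positive. Rearrangement preserves every $L^r$ norm, and $K(f^*)\le K(f)$ by \eqref{heat} and (ii). So there is a maximizing sequence with $f_n=f_n^*$.

Monotonicity and (i) give $2|x|f_n(x)^r\le\int f_n^r\le C_r$ for $2\le r<\infty$. Taking $r=2q$ and $r=2$, we get
$$
f_n(x)^q\le C\min\{|x|^{-1/2},|x|^{-q/2}\}\in L^1(\R).
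$$
By (iii), a subsequence converges on $\R\setminus\{0\}$ to an even function $w\ge0$, nonincreasing in $|x|$. The convergence holds in $L^q$ by domination, so $\int w^q=S$. Since $(f_n)$ is bounded in $H$, it also holds weakly in $H$, so $\|w\|_H\le1$. By homogeneity, $\|w\|_H=1$.

\emph{The equation.} For $\varphi\in H$, the function $\varepsilon\mapsto\int|w+\varepsilon\varphi|^q-S\|w+\varepsilon\varphi\|_H^q$ has a maximum at $\varepsilon=0$. Its derivative vanishes there, which says that $Q=S^{-1/k}w$ satisfies
\begin{equation}\label{weak}
K(Q,\varphi)=\int_\R(Q^{k+1}-Q)\varphi\,dx.
\end{equation}
This is \eqref{gs}. Since $Q^{k+1}\in L^2$, the function $Q$ lies in $H^\beta$ and is continuous. Inequality \eqref{max} holds because $Q$ is a multiple of $w$.

\emph{Strict decrease and positivity.} The function $Q$ is a nontrivial superposition of indicators of intervals $(-r,r)$. For $x,r>0$,
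$$
(G_\tau*\mathbf 1_{(-r,r)})'(x)=G_\tau(x+r)-G_\tau(x-r)<0,
$$
so $(G_\tau*Q)'<0$ on $(0,\infty)$. Suppose that $Q$ is constant on an open interval $I\subset(0,\infty)$, and take $0\le\psi\in C_c^\infty(I)$ with $\psi\not\equiv0$. Then $\int Q\psi'=\int Q^{k+1}\psi'=0$, so \eqref{weak} and \eqref{heat} give
$$
0=K(Q,\psi')=c\int_0^\infty\!\!\int_\R\psi\,(G_\tau*Q)'\,dx\,\frac{d\tau}{\tau^{1+\beta/2}}<0,
$$
which is absurd. Hence $Q$ is strictly decreasing for $x>0$. Being nonnegative, it is positive.
\end{proof}

\section{Global bounds in the energy space}

If $M(f)=M(Q)$ and $K(f)=K(Q)$, then $\|f\|_H=\|Q\|_H$, and \eqref{max} gives $\int|f|^q\le\int Q^q$. Therefore
\begin{equation}\label{barrier}
M(f)=M(Q)\ \text{ and }\ K(f)=K(Q)\quad\Longrightarrow\quad E(f)\ge E(Q).
\end{equation}

We also check that $E(Q)>0$, so that the power of $E(Q)$ in \eqref{h1} is defined. For $f=\mu^{1/2}Q(\mu\,\cdot)$, inequality \eqref{max} reads
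$$
\mu^{k/q}\|Q\|_H^2\le\mu^\beta K(Q)+M(Q),
$$
with equality at $\mu=1$. The derivatives at $\mu=1$ thus agree: $k\|Q\|_H^2/q=\beta K(Q)$. Since $\|Q\|_H^2=\int Q^q$ by \eqref{weak}, we obtain
\begin{equation}\label{EQ}
E(Q)=s_kK(Q)>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The equality of the $L^2$ norms is conservation of mass. If $u_0=0$, then $u\equiv0$ and \eqref{concl} is clear, so let $u_0\ne0$.

The scaling $f\mapsto\lambda^{\beta/k}f(\lambda\,\cdot)$ multiplies $M$ by $\lambda^{-2s_k}$, and it multiplies both $K$ and $E$ by $\lambda^{\beta-2s_k}$. It therefore preserves the left sides of \eqref{h1}, \eqref{h2} and \eqref{concl}. As $s_k>0$, we can choose $\lambda>0$ so that $v(x,t)=\lambda^{\beta/k}u(\lambda x,t)$ has the same mass as $Q$ at $t=0$. The hypotheses and the conservation laws become
$$
M(v(t))=M(Q),\qquad E(v(t))<E(Q),\qquad K(v(0))<K(Q).
$$
By \eqref{barrier}, the continuous function $t\mapsto K(v(t))$ never takes the value $K(Q)$. Hence $K(v(t))<K(Q)$ on $[0,T)$, and this is \eqref{concl}.
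\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In these cases \eqref{ivp} is locally well-posed in $H^{\beta/2}(\R)$, with an existence time that depends only on $\|u_0\|_H$. See \cite[Theorem 2.3]{FLP} for $\beta>1$ and \cite{MR} for $\beta=1$. Theorem \ref{main} bounds $\|u(t)\|_H$ uniformly, so the local result can be iterated with a fixed time step.
\end{proof}

\begin{remark}\label{minJ}
The functional $J$ is unchanged when $f$ is replaced by $af(b\,\cdot)$ with $a,b>0$. For $f\ne0$ we can choose $a$ and $b$ so that $M(f)=M(Q)$ and $K(f)=K(Q)$. Then $\int|f|^q\le\int Q^q$ by \eqref{max}, so $J(f)\ge J(Q)$. Thus $Q$ is a ground state in the sense of \cite{FL}, as stated in Remark \ref{which}.
\end{remark}

\end{document}
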